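\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{claim}[teo]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\SCH}{\mathsf{SCH}}
\newcommand{\Ithree}{\mathsf{I3}}
\newcommand{\Ione}{\mathsf{I1}}
\newcommand{\Izero}{\mathsf{I0}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\conc}{{}^\smallfrown}
\DeclareMathOperator{\crt}{crt}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
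\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{The failure of $\SCH$ does not strengthen $\Izero$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the axioms $\Izero$ and $\Ione$ at $\lambda$ are preserved by a class of Prikry-type forcings that add cofinal sequences to $\lambda$. It follows that neither axiom gains consistency strength if one also requires $\lambda$ to be the first cardinal at which $\GCH$ fails.
\end{abstract}
\maketitle

\section{Introduction}

Most large cardinal axioms speak of a regular cardinal, but the rank-into-rank axioms do not.
Suppose there is a nontrivial $j\colon V_{\lambda+1}\prec V_{\lambda+1}$ (the axiom $\Ione$), or a $j\colon L(V_{\lambda+1})\prec L(V_{\lambda+1})$ with critical point below $\lambda$ (Woodin's axiom $\Izero$).
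Then $\lambda$ is a strong limit cardinal of cofinality $\omega$, and one can ask whether the Singular Cardinal Hypothesis holds there, that is, whether $2^\lambda=\lambda^+$.
To violate it one would like to add many cofinal $\omega$-sequences to $\lambda$ and then lift $j$.
The usual lifting argument does not apply: the image of a Prikry sequence lies inside the ground model set $j''\lambda$, and it is not generic.

The known results go around this obstacle at a price.
Dimonte and Friedman~\cite{DF}, using Woodin's generic absoluteness theorem~\cite{Woodin}, started from $\Izero$ and singularized the critical point $\kappa$, obtaining $\Ione$ at $\kappa$ together with $2^\kappa>\kappa^+$.
Dimonte and Wu~\cite{DW}, again from $\Izero$, obtained $\Ione$ at the first failure of $\GCH$.
To have $\Izero$ in the conclusion, the same strategy needs a hypothesis beyond $\Izero$; see Shi and Trang~\cite{ST} and Cramer~\cite{Cramer2}.
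This strategy always recovers the axiom at a smaller cardinal, by reflection from a stronger axiom, so it cannot show whether the price is necessary.
For a measurable cardinal, the failure of $\GCH$ does raise the consistency strength.
Does the same happen for $\Ione$ and $\Izero$?
To our knowledge this has remained open for both axioms.

We show that it does not.
The well-foundedness argument in Section~\ref{sec:pres} adapts the method by which Andretta and Dimonte~\cite{AD} separated the degrees of iterability of $\Ithree$-embeddings.
They arrange fragments of embeddings in a tree whose branches yield rank-into-rank embeddings, they attach to the nodes side information that certifies the well-foundedness of a direct limit, and they move branches between two models with the same $V_\lambda$ by absoluteness.
Their two models are $V$ and an iterate.
Ours are $V$ and a generic extension.

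Section~\ref{sec:pre} fixes the notation and isolates the \emph{tree-like} forcings.
In Section~\ref{sec:trees} we label a Prikry tree with embeddings, so that the embedding produced by a branch sends that branch to a point chosen in advance.
This gives a selection theorem for the relations in $L(V_{\lambda+1})$.
In Section~\ref{sec:pres} we use it to embed $L(V_{\lambda+1})$ elementarily into the $L(V_{\lambda+1})$ of any tree-like extension, and we conclude that $\Izero$ and $\Ione$ are preserved, at the same $\lambda$ and with the same embedding on $V_\lambda$ (Theorem~\ref{th:pres}).
In Section~\ref{sec:power} we apply this to Gitik's short extenders forcing (Theorem~\ref{th:power}).
The outcome is summarized below, with arrows denoting implications between consistency statements.
The dashed arrow is from~\cite{DW}, and the horizontal equivalences are new.
\[
\begin{tikzpicture}
\node (a) at (0,1.6) {$\Izero(\lambda)$};
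\node (b) at (7,1.6) {$\Izero(\lambda)+\GCH\text{ below }\lambda+2^\lambda=\lambda^{++}$};
\node (c) at (0,0) {$\Ione(\lambda)$};
\node (d) at (7,0) {$\Ione(\lambda)+\GCH\text{ below }\lambda+2^\lambda=\lambda^{++}$};
\draw[<->] (a)--(b);
\draw[<->] (c)--(d);
\draw[->] (a)--(c);
\draw[->] (b)--(d);
\draw[->,dashed] (a)--(d.north west);
\end{tikzpicture}
\]

Several other ingredients are borrowed.
Square roots and infinite compositions of embeddings are due to Martin~\cite{Martin} and Laver~\cite{Laver}.
The proof of Proposition~\ref{prop:stable}(2) adapts Cramer's way of extending inverse limits to levels of $L(V_{\lambda+1})$~\cite{Cramer}.
Theorem~\ref{th:select} is related to the Baire property for $\lambda$-projective sets that Dimonte, Iannella and L\"ucke derived from $\Izero$~\cite{DIL}.
Section~\ref{sec:pres} is modelled on universally Baire sets~\cite{FMW} and on generic ultrapowers of $L(\mathbb{R})$~\cite{KW}.
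The forcing of Section~\ref{sec:power} and its effect on cardinals are due to Gitik~\cite{Gitik}.

\section{Preliminaries}\label{sec:pre}

We work in $\ZFC$.
For a limit ordinal $\lambda$, let $\E(\lambda)$ be the set of elementary embeddings $k\colon V_\lambda\prec V_\lambda$ other than the identity.
By Kunen's theorem~\cite{Kunen}, the critical sequence of any such $k$ is cofinal in $\lambda$.
For $a\subseteq V_\lambda$ put $k^+(a)=\bigcup_{\beta<\lambda}k(a\cap V_\beta)$.
We use the following facts, for which see~\cite[Sections 2 and 3]{AD}.
\begin{itemize}
\item The map $k^+$ extends $k$, and it preserves $\Sigma^1_0$ formulas, i.e., first-order statements over $V_\lambda$ with subsets of $V_\lambda$ as parameters. Also $(h\circ k)^+=h^+\circ k^+$.
\item Every nontrivial elementary embedding of $V_{\lambda+1}$ into itself is $k^+$ for some $k\in\E(\lambda)$.
\item Let $j\in\E(\lambda)$ have critical sequence $\langle\kappa_n:n<\omega\rangle$, and set $j_0=j$ and $j_{n+1}=j^+(j_n)$. Then $j_n\in\E(\lambda)$, $\crt(j_n)=\kappa_n$, and $j_n(\kappa_m)=\kappa_{m+1}$ for $m\geq n$. In particular every $\kappa_n$ is inaccessible.
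\end{itemize}

We fix $j\in\E(\lambda)$, with $\kappa_n$ and $j_n$ as above, and we treat two cases in parallel.
Each comes with a class $\Gamma$ of finitary relations on $V_{\lambda+1}$.
\begin{description}
\item[Case $\Ione$] $j^+\colon V_{\lambda+1}\prec V_{\lambda+1}$. Here $\Gamma$ consists of the relations definable over $V_{\lambda+1}$ with parameters.
\item[Case $\Izero$] $j$ extends to $\tilde\jmath\colon L(V_{\lambda+1})\prec L(V_{\lambda+1})$, as usual definable in $V$ from parameters. Here $\Gamma$ consists of the relations in $L(V_{\lambda+1})$.
\end{description}

A pair of subsets of $V_\lambda$ is coded by $\langle a,b\rangle=(\{0\}\times a)\cup(\{1\}\times b)$, and similarly for finite tuples.
This coding commutes with every $k^+$.
A family $\langle z_\nu:\nu\in X\rangle$ of subsets of $V_\lambda$, with $X\in V_\lambda$, is coded by $F=\{(\nu,u):u\in z_\nu\}$, and we write $F_\nu$ for $z_\nu$.
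We say that $a$ and $b$ \emph{agree below} $\beta$ if $a\cap V_\beta=b\cap V_\beta$.
A sequence $\langle a_n:n<\omega\rangle$ \emph{converges} to $a$ if, for each $\beta<\lambda$, all but finitely many $a_n$ agree with $a$ below $\beta$.
Note that $k^+(a)$ and $a$ agree below $\crt(k)$.

For $Z\subseteq V_{\lambda+1}$, let $\E(\lambda,Z)$ be the set of $k\in\E(\lambda)$ such that $k^+$ is an elementary embedding of $(V_{\lambda+1},\in,Z)$ into itself.

\begin{lem}\label{lem:seed}
Suppose $j\in\E(\lambda,Z)$, and let $U$ be a $\kappa_m$-complete ultrafilter on a set $X\in V_\lambda$.
Then there are $i\in\E(\lambda,Z)$ with $\crt(i)=\kappa_m$ and $e\in i(X)$ such that $U=\{Y\subseteq X:e\in i(Y)\}$.
\end{lem}

\begin{proof}
For each formula $\varphi$, ``$k^+$ preserves $\varphi$'' is a first-order property of $k$ in $(V_{\lambda+1},\in,Z)$.
Hence every $j_n$ is in $\E(\lambda,Z)$, and this set is closed under composition.
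Choose $r\geq1$ with $\kappa_{m+r}>|U|$, and let $i$ be the composition of $r$ copies of $j_m$.
Then $i(U)$ is $\kappa_{m+r}$-complete, so we can take $e\in\bigcap i''U$.
\end{proof}

We also need the basic theory of relative constructibility.
In the language with $\in$ and a constant for $\lambda$ there is a sentence $\sigma_0$, true in $L(V_{\lambda+1})$, such that provably in $\ZF$ every transitive set model $M$ of $\sigma_0$ has these two properties:
\begin{itemize}
\item $M=L_\alpha(X)$ for some $\alpha$, where $X=(V_{\lambda+1})^M\in M$;
\item a fixed formula defines over $M$ a surjection $\Phi\colon(\Ord\cap M)\times X\to M$.
\end{itemize}
The same formula defines a surjection from $\Ord\times V_{\lambda+1}$ onto $L(V_{\lambda+1})$.
If $\sigma$ is a sentence of this language that is true in $L(V_{\lambda+1})$, then by reflection some $L_\alpha(V_{\lambda+1})$ satisfies $\sigma\wedge\sigma_0$.
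We call the least such level $M_\sigma$.

A \emph{tree on $V_\lambda$} is a nonempty set $T$ of finite sequences from $V_\lambda$ that is closed under initial segments and has no terminal nodes.
We write $[T]$ for the set of its branches, and $\suc_T(s)=\{\nu:s\conc\nu\in T\}$.
Given $g\colon[T]\to V_{\lambda+1}$, a node $s$ \emph{determines $g$ below $\beta$} if $g(x)\cap V_\beta$ is the same for all branches $x$ through $s$.
The map $g$ is \emph{uniformly continuous} if for every $\beta<\lambda$ there is an $n$ such that all nodes of length $n$ determine $g$ below $\beta$.
Such a $g$ is coded by a subset of $V_\lambda$.
In an outer model it extends to the new branches of $T$, by taking the union of the values determined along the branch, and we keep the name $g$ for the extension.
Maps into $(V_{\lambda+1})^n$ are treated coordinatewise.

\begin{defin}
A \emph{measured tree} is a tree $T$ on $V_\lambda$ together with $\langle U_s:s\in T\rangle$ such that:
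\begin{enumerate}
\item $\suc_T(s)\in V_\lambda$, and $U_s$ is an ultrafilter on $\suc_T(s)$;
\item for every $\beta<\lambda$ there is an $n$ such that $U_s$ is $|\beta|^+$-complete whenever $|s|\geq n$.
\end{enumerate}
A subtree $S\subseteq T$ is \emph{large} if $\suc_S(s)\in U_s$ for all $s\in S$.
\end{defin}

\begin{defin}\label{def:treelike}
A forcing $\PP$ is \emph{tree-like at $\lambda$} if the following holds.
For every $p\in\PP$ and every name $\dot y$ for a subset of the ground model $V_\lambda$, there are a measured tree $T$ and a uniformly continuous $g\colon[T]\to V_{\lambda+1}$ such that, for every large $S\subseteq T$, some $q\leq p$ forces that $\dot y=g(x)$ for a branch $x$ of $S$.
\end{defin}

The basic example is diagonal Prikry forcing.
A tree-like forcing does not change $V_\lambda$, since $g(x)\cap V_\beta$ is always in the ground model.

\section{Trees of embeddings}\label{sec:trees}

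We first recall Laver's square root argument, in the form that we need.

\begin{defin}
For $\F\subseteq\E(\lambda)$, let $\F'$ be the set of $k\in\F$ such that for all $a,b\in V_{\lambda+1}$ and $\beta<\crt(k)$ there is an $h\in\F$ with
\[
\crt(h)>\beta,\qquad h^+(a)=k^+(a),\qquad b\in\ran(h^+).
\]
Put $\F^{(0)}=\F$ and $\F^{(n+1)}=(\F^{(n)})'$.
\end{defin}

\begin{lem}\label{lem:root}
Suppose that $\F$ is definable without parameters in $(V_{\lambda+1},\in,Z)$ and that $\E(\lambda,Z)\subseteq\F$.
Then the same is true of every $\F^{(n)}$.
\end{lem}

\begin{proof}
It is enough to consider $\F'$, which is clearly definable.
Let $i\in\E(\lambda,Z)$, $a,b\in V_{\lambda+1}$ and $\beta<\crt(i)$, and set $c=i^+(a)$.
Let $\psi(a,c,b,\beta)$ say that some $h\in\F$ has $\crt(h)>\beta$, $h^+(a)=c$ and $b\in\ran(h^+)$.
Then $h=i$ witnesses $\psi(i^+(a),i^+(c),i^+(b),\beta)$.
By elementarity $\psi(a,c,b,\beta)$ holds.
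\end{proof}

Call a sequence $\langle k_n:n<\omega\rangle$ from $\E(\lambda)$ \emph{convergent} if $\crt(k_n)$ tends to $\lambda$.
In that case, for each $u\in V_\lambda$ the value $(k_0\circ\dots\circ k_n)(u)$ is eventually constant, and we call it $K(u)$.
On any finite set $K$ coincides with a finite composition, so $K\in\E(\lambda)$.
We call $K$ the \emph{limit} of the sequence.
We write $K_n$ for the limit of $\langle k_m:m\geq n\rangle$, so that $K_n=k_n\circ K_{n+1}$.
In~\cite{Laver,Cramer} the critical points are kept bounded below $\lambda$, in order to reflect to a smaller cardinal.
Here they are not, and the domain of the limit is all of $V_\lambda$.

\begin{lem}\label{lem:limit}
Let $\langle k_n:n<\omega\rangle$ be convergent, with limit $K$.
\begin{enumerate}
\item If $k_n^+(b_{n+1})=b_n$ for all $n$, then the $b_n$ converge to some $b$, and $K^+(b)=b_0$. Moreover $b$ agrees with $b_n$ below $\beta$ whenever $\crt(k_m)>\beta$ for all $m\geq n$.
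\item If $k_n\in(\F_n)'$ for all $n$, and $a,b\in V_{\lambda+1}$, then there is a convergent sequence of embeddings $h_n\in\F_n$ whose limit $H$ satisfies $H^+(a)=K^+(a)$ and $b\in\ran(H^+)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $\crt(k_m)>\beta$ for all $m\geq n$.
Then all $b_m$ with $m\geq n$ agree below $\beta$, which gives $b$ and the last assertion.
For $k=k_0\circ\dots\circ k_{n-1}$ we have
\[
K(b\cap V_\beta)=k(b_n\cap V_\beta)=b_0\cap V_{k(\beta)}.
\]
Taking the union over $\beta$ gives $K^+(b)=b_0$.

(2) Let $a_n=K_n^+(a)$.
Then $k_n^+(a_{n+1})=a_n$, and the $a_n$ converge to $a$.
Fix $\beta_n<\crt(k_n)$ tending to $\lambda$.
Starting from $b_0=b$, choose recursively $h_n\in\F_n$ and $b_{n+1}$ with $\crt(h_n)>\beta_n$, $h_n^+(a_{n+1})=a_n$ and $h_n^+(b_{n+1})=b_n$.
Now apply (1) to $\langle h_n:n<\omega\rangle$, once with the $a_n$ and once with the $b_n$.
\end{proof}

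An \emph{$\F$-limit} is the limit of a convergent sequence such that $k_n\in\F^{(d_n)}$, for some natural numbers $d_n$ tending to infinity.
We are interested in the relations that such limits preserve.

\begin{defin}
A relation $B\subseteq V_{\lambda+1}\times V_{\lambda+1}$ is \emph{stable} if there are $Z\subseteq V_{\lambda+1}$ and $\F\subseteq\E(\lambda)$ such that:
\begin{enumerate}
\item $\F$ is definable without parameters in $(V_{\lambda+1},\in,Z)$, and $j\in\E(\lambda,Z)\subseteq\F$;
\item for every $\F$-limit $K$ and all $a,b\in V_{\lambda+1}$,
\[
(a,b)\in B\leftrightarrow(K^+(a),K^+(b))\in B,\qquad a\in\dom B\leftrightarrow K^+(a)\in\dom B.
\]
\end{enumerate}
\end{defin}

\begin{prop}\label{prop:stable}
Let $B\subseteq V_{\lambda+1}\times V_{\lambda+1}$.
\begin{enumerate}
\item In Case $\Ione$, if $B$ is definable without parameters over $V_{\lambda+1}$, then $B$ is stable.
\item In Case $\Izero$, if $\sigma$ is true in $L(V_{\lambda+1})$ and $B$ is definable over $M_\sigma$ with no parameters other than $\lambda$, then $B$ is stable.
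\end{enumerate}
\end{prop}

\begin{proof}
(1) We show by induction on $m$ that the limit $K$ of a convergent sequence from $\E(\lambda)^{(m)}$ preserves $\Sigma^1_m$ formulas in both directions.
For $m=0$ this holds because $K\in\E(\lambda)$.
For $m+1$, let $\varphi$ be $\Pi^1_m$.
By the inductive hypothesis, $\exists b\,\varphi(a,b)$ implies $\exists b\,\varphi(K^+(a),b)$.
Conversely, assume $\varphi(K^+(a),b)$.
Lemma~\ref{lem:limit}(2) gives a limit $H$ of a convergent sequence from $\E(\lambda)^{(m)}$, and a set $\bar b$, with $H^+(a)=K^+(a)$ and $H^+(\bar b)=b$.
The inductive hypothesis for $H$ yields $\varphi(a,\bar b)$.

Now choose $m$ such that $B$ and $\dom B$ are $\Sigma^1_m$.
By Lemma~\ref{lem:root}, $Z=\emptyset$ and $\F=\E(\lambda)^{(m)}$ witness that $B$ is stable.

(2) Let $M=M_\sigma$ and $Z=\{\langle\varphi,a\rangle:a\in V_{\lambda+1},\ M\vDash\varphi(a)\}$, where formulas are coded by natural numbers.
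The set $Z$ is definable in $L(V_{\lambda+1})$ from $\lambda$, so $\tilde\jmath(Z)=Z$ and $j\in\E(\lambda,Z)$.
Let $\F$ be the set of $k\in\E(\lambda)$ such that $M\vDash\varphi(a)\leftrightarrow\varphi(k^+(a))$ for all $\varphi$ and $a$.
Then $\F$ is definable in $(V_{\lambda+1},\in,Z)$, it contains $\E(\lambda,Z)$, and it is closed under composition.
It suffices to prove that every $\F$-limit belongs to $\F$.

\begin{claim}\label{cl:witness}
If $K$ is an $\F$-limit and $M\vDash\exists b\in V_{\lambda+1}\,\varphi(K^+(a),b)$, then there are an $\F$-limit $H$ and $\bar b\in V_{\lambda+1}$ such that $H^+(a)=K^+(a)$ and $M\vDash\varphi(H^+(a),H^+(\bar b))$.
\end{claim}

\begin{proof}
Let $K$ be the limit of embeddings $k_n\in\F^{(d_n)}$, and choose $r\geq1$ with $d_n\geq1$ for all $n\geq r$.
Then $k=k_0\circ\dots\circ k_{r-1}$ is in $\F$, and $K=k\circ K_r$.
Hence there is a $b$ with $M\vDash\varphi(K_r^+(a),b)$.
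Lemma~\ref{lem:limit}(2) gives $h_n\in\F^{(d_n-1)}$ for $n\geq r$, with limit $H_r$, and a set $\bar b$, such that $H_r^+(a)=K_r^+(a)$ and $H_r^+(\bar b)=b$.
Take $H=k\circ H_r$.
\end{proof}

Fix an $\F$-limit $K$ and $a\in V_{\lambda+1}$.
Pass to a generic extension in which $V_{\lambda+1}$ is countable; the symbols $V_{\lambda+1}$, $M$ and ``$\F$-limit'' keep their ground model meaning.
By Claim~\ref{cl:witness} and bookkeeping, we build $\F$-limits $K=K^0,K^1,\dots$ and finite sets $\{a\}=X_0\subseteq X_1\subseteq\cdots$ with union $V_{\lambda+1}$, such that:
\begin{itemize}
\item $(K^{m+1})^+$ and $(K^m)^+$ coincide on $X_m$;
\item every pair $(\varphi,\vec c\,)$ is treated at some stage $m$ with $\vec c$ in $X_m$. If at that stage $M\vDash\exists b\in V_{\lambda+1}\,\varphi((K^m)^+(\vec c\,),b)$, then some witness has the form $(K^{m+1})^+(\bar b)$ with $\bar b\in X_{m+1}$.
\end{itemize}
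At stage $m$ the claim is applied to a code for all of $X_m$.
Let $\rho(c)$ be the eventual value of $(K^m)^+(c)$, and let $Y=\ran(\rho)$.
Then $\rho$ is an isomorphism of $(V_{\lambda+1},\in)$ with $(Y,\in)$, $\rho(\lambda)=\lambda$, and $\rho(a)=K^+(a)$.
Moreover, every nonempty subset of $V_{\lambda+1}$ that is definable over $M$ from parameters in $Y$ meets $Y$.

Let $D$ be the set of elements of $M$ that are definable from parameters in $Y$.
Then $D\cap V_{\lambda+1}=Y$.
Also $D\prec M$.
Indeed, if $M\vDash\exists v\,\psi(v,\vec c\,)$ with $\vec c$ in $Y$, then there is a $b\in Y$ such that $M\vDash\exists\xi\,\psi(\Phi(\xi,b),\vec c\,)$, and the least such $\xi$ gives a witness in $D$.

The transitive collapse of $D$ acts on $Y$ as $\rho^{-1}$.
So it fixes $\lambda$ and sends the element $V_{\lambda+1}$ of $D$ to $V_{\lambda+1}$.
Its image is therefore a level of $L(V_{\lambda+1})$ that satisfies $\sigma\wedge\sigma_0$ and is not higher than $M$.
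By minimality it is $M$.
Thus $\rho$ extends to an elementary embedding of $M$ into $M$, and $M\vDash\varphi(a)\leftrightarrow\varphi(K^+(a))$ for every $\varphi$.
This last statement is absolute to $V$.
As $a$ was arbitrary, $K\in\F$.
\end{proof}

We now put the embeddings on a tree.
Say that $R\subseteq[T]\times V_{\lambda+1}$ \emph{admits selection} on the measured tree $T$ if there is a large $S\subseteq T$ for which one of the following holds:
\begin{itemize}
\item $[S]\cap\dom R=\emptyset$;
\item there is a uniformly continuous $h\colon[S]\to V_{\lambda+1}$ with $(x,h(x))\in R$ for all $x\in[S]$.
\end{itemize}
For $p\in V_{\lambda+1}$ and $x\colon\omega\to V_\lambda$, a \emph{code for $(p,x)$} is a set $\langle p,\{(n,\beta_n,x(n)):n<\omega\}\rangle$, where the $\beta_n<\lambda$ are arbitrary.
The only purpose of $\beta_n$ is to raise the rank at which $x(n)$ is recorded.

\begin{lem}\label{lem:tree}
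Let $T$ be a measured tree and $R\subseteq[T]\times V_{\lambda+1}$.
Suppose there are a stable $B$ and a $p\in V_{\lambda+1}$ such that $(x,b)\in R\leftrightarrow(c,b)\in B$ whenever $x\in[T]$ and $c$ is a code for $(p,x)$.
Then $R$ admits selection on $T$.
\end{lem}

\begin{proof}
Let $Z$ and $\F$ witness that $B$ is stable.
Choose $n_0$ and a nondecreasing unbounded sequence of natural numbers $\langle m(n):n\geq n_0\rangle$ such that $U_s$ is $\kappa_{m(n)+1}$-complete when $|s|=n$.
Put $\mu_n=\kappa_{m(n)}$ for $n\geq n_0$, and $\mu_n=0$ for $n<n_0$.
Until the last paragraph of the proof, all nodes have length at least $n_0$.
By Lemma~\ref{lem:seed}, for each node $s$ fix $i_s\in\E(\lambda,Z)$ and $e_s$ with
\[
\crt(i_s)>\mu_{|s|},\qquad U_s=\{X\subseteq\suc_T(s):e_s\in i_s(X)\}.
\]
For $x\in[T]$ let $c(x)$ be the code for $(p,x)$ with $\beta_n=\mu_n$.
The set $c(x)\cap V_{\mu_n}$ depends only on $s=x\rest n$, and we call it $c_s$.

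\begin{claim}\label{cl:z}
There are $z_s\in V_{\lambda+1}$ such that $z_s\cap V_{\mu_{|s|}}=c_s$ and $z_s=i_s^+(F^s)_{e_s}$, where $F^s$ is the family $\langle z_{s\conc\nu}:\nu\in\suc_T(s)\rangle$.
\end{claim}

\begin{proof}
For a family $F$ indexed by $\suc_T(s)$, write $\Lambda_s(F)=i_s^+(F)_{e_s}$.
By elementarity, and since $i_s(\beta)\geq\beta$,
\begin{equation}\label{eq:lip}
\text{if $F_\nu$ and $F'_\nu$ agree below $\beta$ for all $\nu$, then so do $\Lambda_s(F)$ and $\Lambda_s(F')$.}
\end{equation}
Define $z^0_s=c_s$ and $z_s^{r+1}=\Lambda_s(\langle z^r_{s\conc\nu}:\nu\in\suc_T(s)\rangle)$.
Every $c_{s\conc\nu}$ agrees with $c_s$ below $\mu_{|s|}$, and $\Lambda_s$ sends the constant family with value $c_s$ to $i_s(c_s)=c_s$.
So $z^1_s$ and $z^0_s$ agree below $\mu_{|s|}$.
By~\eqref{eq:lip} and induction on $r$, for all $s$ simultaneously, $z_s^{r+1}$ and $z_s^r$ agree below $\mu_{|s|+r}$.
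Hence the $z^r_s$ converge to some $z_s$, which agrees with $z^r_s$ below $\mu_{|s|+r}$.
By~\eqref{eq:lip} again, $\Lambda_s(F^s)$ agrees with $z_s^{r+1}$ below $\mu_{|s|+1+r}$ for every $r$.
Therefore $\Lambda_s(F^s)=z_s$.
\end{proof}

\begin{claim}\label{cl:los}
Let $|s|=n$ and $b\in V_{\lambda+1}$.
Let $X$ be the set of $\nu\in\suc_T(s)$ for which there is a $k\in\F^{(n)}$ with $\crt(k)>\mu_n$, $k^+(z_{s\conc\nu})=z_s$ and $b\in\ran(k^+)$.
Then $X\in U_s$.
\end{claim}

\begin{proof}
Write $i=i_s$.
Since $i\in\E(\lambda,Z)$ and $i(\mu_n)=\mu_n$, we have $e_s\in i(X)$ iff there is a $k\in\F^{(n)}$ with
\[
\crt(k)>\mu_n,\qquad k^+\bigl(i^+(F^s)_{e_s}\bigr)=i^+(z_s),\qquad i^+(b)\in\ran(k^+).
\]
By Claim~\ref{cl:z} and Lemma~\ref{lem:root}, $k=i$ is such an embedding.
\end{proof}

Fix $t\in T$ of length $n_0$.
Choose $b_t$ with $(z_t,b_t)\in B$ if $z_t\in\dom B$, and let $b_t=\emptyset$ otherwise.
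We grow a tree $S_t$ above $t$.
If $s\supseteq t$ is in $S_t$ and $b_s$ is defined, the successors of $s$ in $S_t$ are those given by Claim~\ref{cl:los} for $b=b_s$.
For each of them we choose a witness $k_{s\conc\nu}$ and a set $b_{s\conc\nu}$ with $k_{s\conc\nu}^+(b_{s\conc\nu})=b_s$.

Let $x$ be a branch of $S_t$.
The embeddings $k_{x\rest(n+1)}$, for $n\geq n_0$, form a convergent sequence, and its limit $K_x$ is an $\F$-limit.
The $z_{x\rest n}$ converge to $c(x)$.
By Lemma~\ref{lem:limit}(1), the $b_{x\rest n}$ converge to some $h(x)$, which agrees with $b_{x\rest n}$ below $\mu_n$, and
\[
K_x^+(c(x))=z_t,\qquad K_x^+(h(x))=b_t.
\]
Now we use the stability of $B$.
If $z_t\notin\dom B$, then no branch of $S_t$ is in $\dom R$.
If $z_t\in\dom B$, then $(x,h(x))\in R$ for every branch $x$ of $S_t$.

Finally, colour each node $t$ of length $n_0$ according to whether $z_t\in\dom B$.
Going down, give each shorter node $s$ the colour of $U_s$-almost all of its successors.
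Let $S$ consist of the nodes of length at most $n_0$ all of whose initial segments have the colour of the root, together with the trees $S_t$ above those of length $n_0$.
Then $S$ is large.
The ordinals $\mu_n$ do not depend on $t$, so $h$ is uniformly continuous on $[S]$.
\end{proof}

\begin{teo}\label{th:select}
In both cases, if $T$ is a measured tree and $R\subseteq[T]\times V_{\lambda+1}$ is in $\Gamma$, then $R$ admits selection on $T$.
\end{teo}

\begin{proof}
In Case $\Ione$, let $R$ be defined by $\varphi(x,b,p)$.
Let $B$ be the set of $(c,b)$ such that $c$ is a code for some $(p',x)$ with $V_{\lambda+1}\vDash\varphi(x,b,p')$.
Apply Proposition~\ref{prop:stable}(1) and Lemma~\ref{lem:tree}.

In Case $\Izero$, call $R$ \emph{bad} if there is a measured tree $T$ such that $R\subseteq[T]\times V_{\lambda+1}$ and $R$ does not admit selection on $T$.
Measured trees, their subtrees and branches, and uniformly continuous maps are all coded by elements of $V_{\lambda+1}$.
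So badness is a first-order property of $(V_{\lambda+1},\in,R)$.
Suppose that the sentence $\sigma$ saying ``there is a bad relation'' is true in $L(V_{\lambda+1})$.
Working in $M_\sigma$, let $\xi$ be least such that $\Phi(\xi,p)$ is bad for some $p\in V_{\lambda+1}$, and fix such a $p$.
Let $B$ be the set of $(c,b)$ such that $c$ is a code for some $(p',x)$ with $(x,b)\in\Phi(\xi,p')$.
As $\xi$ is definable in $M_\sigma$, Proposition~\ref{prop:stable}(2) shows that $B$ is stable.
By Lemma~\ref{lem:tree}, $\Phi(\xi,p)$ is not bad, a contradiction.
\end{proof}

\section{The preservation of $\Izero$ and $\Ione$}\label{sec:pres}

Throughout this section $\PP$ is tree-like at $\lambda$, $G$ is $\PP$-generic over $V$, and $W$ is an inner model of $\ZFC$ with $V\subseteq W\subseteq V[G]$.
Then $W$ is itself a generic extension of $V$~\cite[Chapter 15]{Jech}, so the classes of $V$ may be used in definitions over $W$.
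We write $W_{\lambda+1}$ for $(V_{\lambda+1})^W$, while $V_{\lambda+1}$ and $\Gamma$ always refer to $V$.
Recall that $V$ and $W$ have the same $V_\lambda$.

\begin{teo}\label{th:pres}
\begin{enumerate}
\item In Case $\Ione$, $V_{\lambda+1}\prec W_{\lambda+1}$, and in $W$ we have $j^+\colon W_{\lambda+1}\prec W_{\lambda+1}$.
\item In Case $\Izero$, there are elementary embeddings
\[
\pi\colon L(V_{\lambda+1})\prec L(W_{\lambda+1}),\qquad\hat\jmath\colon L(W_{\lambda+1})\prec L(W_{\lambda+1}),
\]
both classes of $W$, such that $\pi$ is the identity on $V_{\lambda+1}$, $\hat\jmath$ extends $j$, and $\hat\jmath\circ\pi=\pi\circ\tilde\jmath$.
\end{enumerate}
In particular, each of $\Ione(\lambda)$ and $\Izero(\lambda)$ passes from $V$ to $W$.
\end{teo}

\begin{proof}
We begin by extending the relations in $\Gamma$ to $W$.
For an $n$-ary $A\in\Gamma$, let $A^*$ be the set of all $g(x)$ such that:
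\begin{itemize}
\item in $V$, $S$ is a tree on $V_\lambda$ and $g\colon[S]\to A$ is uniformly continuous;
\item $x$ is a branch of $S$ in $W$.
\end{itemize}
Clearly $\emptyset^*=\emptyset$, and $A\subseteq B$ implies $A^*\subseteq B^*$.
Constant maps show that $A\subseteq A^*$.

\begin{claim}\label{cl:fip}
If $A_1^*\cap\dots\cap A_r^*\neq\emptyset$, then $A_1\cap\dots\cap A_r\neq\emptyset$.
\end{claim}

\begin{proof}
Suppose $g_1(x_1)=\dots=g_r(x_r)$, with $g_i\colon[S_i]\to A_i$ as above.
In $V$, consider the tuples $(m,s_1,\dots,s_r)$ such that each $s_i\in S_i$ has length at least $m$ and determines $g_i$ below $\kappa_m$, and the $r$ values so determined are equal.
One tuple extends another if its $m$ is larger and its nodes extend the given ones.
The $x_i$ yield an infinite chain of extensions in $W$.
Well-foundedness is absolute, so there is such a chain in $V$.
It gives branches $x_i'\in V$ with $g_1(x_1')=\dots=g_r(x_r')$, and this point is in every $A_i$.
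\end{proof}

\begin{claim}\label{cl:dich}
Let $R\in\Gamma$ be $(n+1)$-ary, let $A$ be its projection to the first $n$ coordinates, and let $\vec y\in(W_{\lambda+1})^n$.
Then either $\vec y\in((V_{\lambda+1})^n\setminus A)^*$, or $(\vec y,z)\in R^*$ for some $z\in W_{\lambda+1}$.
\end{claim}

\begin{proof}
Let $\dot y$ name $\vec y$, coded as a single set.
Given $p\in\PP$, take $T$ and $g$ as in Definition~\ref{def:treelike}.
Apply Theorem~\ref{th:select} to $\{(x,b):x\in[T],\ (g(x),b)\in R\}$, which is in $\Gamma$.
We get a large $S\subseteq T$ such that either $g$ maps $[S]$ into the complement of $A$, or $x\mapsto(g(x),h(x))$ maps $[S]$ into $R$ for some uniformly continuous $h$.
Some $q\leq p$ forces that $\dot y=g(x)$ for a branch $x$ of $S$.

By density there are such $S$ and $g$ with $\vec y=g(x)$ for a branch $x\in V[G]$.
The nodes of $S$ whose determined values are consistent with $\vec y$ form a set in $W$, and it has an infinite branch in $V[G]$.
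So it has one in $W$, and we may take $x\in W$.
This gives the first alternative, or the second with $z=h(x)$.
\end{proof}

\begin{claim}\label{cl:hom}
The map $A\mapsto A^*$ commutes with complements, finite intersections and projections, and with permuting, repeating and adding variables.
Moreover $A^*\cap V=A$, and the membership relation of $V_{\lambda+1}$ is sent to that of $W_{\lambda+1}$.
\end{claim}

\begin{proof}
Let $e$ be a map between finite powers that is given by selecting coordinates, possibly with repetitions.
Composing with $e$ preserves uniform continuity, so
\begin{equation}\label{eq:coord}
\vec y\in(e^{-1}A)^*\ \rightarrow\ e(\vec y\,)\in A^*.
\end{equation}
By Claim~\ref{cl:dich} for $R=A\times V_{\lambda+1}$ and by~\eqref{eq:coord}, every tuple lies in the extension of $A$ or in that of its complement.
By Claim~\ref{cl:fip} it does not lie in both.
This settles complements, and it gives $A^*\cap V=A$ and the converse of~\eqref{eq:coord}.
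For intersections, apply Claim~\ref{cl:fip} to $A$, $B$ and the complement of $A\cap B$.
For projections, one inclusion follows from~\eqref{eq:coord} and the other from Claim~\ref{cl:dich}.

It remains to treat membership.
First, $(V_\lambda)^*=V_\lambda$.
Suppose instead that $g\colon[S]\to V_\lambda$ in $V$, but $g(x)$ has rank $\lambda$ for some branch $x\in W$.
Consider the pairs $(m,s)$ such that $|s|\geq m$ and $s$ determines, below some $\beta$, a value that is not contained in $V_{\kappa_m}$.
Ordered as in Claim~\ref{cl:fip}, they have an infinite chain in $W$, hence in $V$.
That chain gives a branch in $V$ whose value has rank $\lambda$, a contradiction.

Second, for $u\in V_\lambda$ we have $\{a:u\in a\}^*=\{z:u\in z\}$, because whether $u\in g(x)$ is decided by a finite part of $x$.
Now let $E$ be membership on $V_{\lambda+1}$.
Each of $(y,z)\in E^*$ and $y\in z$ implies $y\in V_\lambda$.
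For $y\in V_\lambda$ we have $(y,z)\in(\{y\}\times V_{\lambda+1})^*$.
So $(y,z)\in E^*$ iff $z\in\{a:y\in a\}^*$ iff $y\in z$.
\end{proof}

Equality is definable from membership by extensionality.
By Claim~\ref{cl:hom} and induction on formulas, if $\varphi$ defines $A$ over $V_{\lambda+1}$, then $\varphi$ defines $A^*$ over $W_{\lambda+1}$.
Since $A^*\cap V=A$, we get $V_{\lambda+1}\prec W_{\lambda+1}$.
For each $\varphi$, the statement $\forall a\,(\varphi(a)\leftrightarrow\varphi(j^+(a)))$ is first-order in the parameter $j$, so it passes to $W_{\lambda+1}$.
This proves (1).

From now on we are in Case $\Izero$, and $N=L(V_{\lambda+1})$.
In $W$ we form a direct limit of ultrapowers of $N$.
Its objects are the pairs $(f,\vec y\,)$, where $f\in N$ is a function on some $(V_{\lambda+1})^n$ and $\vec y\in(W_{\lambda+1})^n$.
We put
\[
(f,\vec y\,)\mathrel{\varepsilon}(f',\vec z\,)\quad\text{iff}\quad(\vec y,\vec z\,)\in\{(\vec a,\vec b\,):f(\vec a\,)\in f'(\vec b\,)\}^*,
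\]
and we define equality in the same way.
By Claim~\ref{cl:hom}, equality is a congruence, and finitely many objects can always be represented with a common $\vec y$.
Let $M$ be the quotient structure, and write $[f,\vec y\,]$ for its elements.

\begin{claim}\label{cl:Los}
$M\vDash\varphi([f_1,\vec y\,],\dots,[f_r,\vec y\,])$ iff $\vec y\in\{\vec a:N\vDash\varphi(f_1(\vec a\,),\dots,f_r(\vec a\,))\}^*$.
\end{claim}

\begin{proof}
We argue by induction on $\varphi$.
By Claim~\ref{cl:hom}, the only step to check is the existence of witnesses, and we take $r=1$ to simplify notation.
Suppose $\vec y\in\{\vec a:N\vDash\exists v\,\psi(v,f(\vec a\,))\}^*$.
The set in braces is the projection of
\[
R=\{(\vec a,b):N\vDash\exists\xi\,\psi(\Phi(\xi,b),f(\vec a\,))\},
\]
so $(\vec y,z)\in R^*$ for some $z$.
For $(\vec a,b)\in R$ let $f'(\vec a,b)=\Phi(\xi,b)$ with $\xi$ least possible, and let $f'(\vec a,b)=\emptyset$ elsewhere.
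Then $f'\in N$, and $[f',(\vec y,z)]$ is a witness by the inductive hypothesis.
\end{proof}

The next step uses a tree whose nodes carry, besides finite approximations, the side information that links them to a well-founded model.

\begin{claim}
$M$ is well-founded and set-like.
\end{claim}

\begin{proof}
Every predecessor of $[f,\vec y\,]$ is represented by a function into $\bigcup\ran(f)\cup\{\emptyset\}$, so $M$ is set-like.
Suppose that in $W$ we have $(f_{n+1},\vec y_{n+1})\mathrel{\varepsilon}(f_n,\vec y_n)$ for all $n$.
Choose witnesses $S_n,g_n\in V$ and branches $x_n$ with $g_n(x_n)=(\vec y_{n+1},\vec y_n)$, and fix $\eta$ above the ranks of all the $f_n$.
The sequences of the $f_n$, $S_n$ and $g_n$ need not be in $V$, so the tree has to guess them as well.

Working in $V$, let a node of level $m$ consist of:
\begin{enumerate}
\item functions $f'_0,\dots,f'_m\in V_\eta$, each defined on a finite power of $V_{\lambda+1}$;
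\item for $n<m$, a tree $S'_n$ on $V_\lambda$ and a uniformly continuous map
\[
g'_n\colon[S'_n]\to\{(\vec a,\vec b\,):f'_{n+1}(\vec a\,)\in f'_n(\vec b\,)\};
\]
\item tuples $\vec u_0,\dots,\vec u_m$ of subsets of $V_{\kappa_m}$, where $\vec u_n$ has the arity of $f'_n$;
\item for $n<m$, a node $s_n\in S'_n$ of length at least $m$ that determines $g'_n$ below $\kappa_m$, with value $(\vec u_{n+1},\vec u_n)$.
\end{enumerate}
A node of higher level extends this one if it keeps the objects in (1) and (2), extends each $s_n$, and has tuples that agree with the $\vec u_n$ below $\kappa_m$.

The objects chosen in $W$ give an infinite branch, since each of its nodes is a finite tuple of elements of $V$.
So there is an infinite branch in $V$.
Along it, the $\vec u_n$ converge to tuples $\vec a_n$ from $V_{\lambda+1}$, and the $s_n$ build branches $x'_n$ with $g'_n(x'_n)=(\vec a_{n+1},\vec a_n)$.
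By (2), $f'_{n+1}(\vec a_{n+1})\in f'_n(\vec a_n)$ for all $n$, which is impossible.
\end{proof}

We identify $M$ with its transitive collapse.
By Claim~\ref{cl:Los}, the constant functions induce $\pi\colon N\prec M$.

\begin{claim}
$[\id,z]=z$ for all $z\in W_{\lambda+1}$, $\pi$ is the identity on $V_{\lambda+1}$, and $M=L(W_{\lambda+1})$.
\end{claim}

\begin{proof}
An element of $\pi(V_{\lambda+1})$ has the form $[f,\vec y\,]$, where $f$ takes its values in $V_{\lambda+1}$.
The graph $R$ of $f$ is in $\Gamma$ and has full projection.
So $(\vec y,z)\in R^*$ for some $z$, which means that $[f,\vec y\,]=[\id,z]$.
The operation $A\mapsto A^*$ respects membership and equality, so $z\mapsto[\id,z]$ is an isomorphism from $W_{\lambda+1}$ onto $\pi(V_{\lambda+1})$.
Both sets are transitive, so it is the identity.
For $a\in V_{\lambda+1}$ we have $a\in\{a\}^*$, and hence $\pi(a)=[\id,a]=a$.
Finally, $M$ is a transitive proper class model of $\ZF$ that believes itself to be $L(\pi(V_{\lambda+1}))$.
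\end{proof}

It follows that $[f,\vec y\,]=\pi(f)(\vec y\,)$.
We define
\[
\hat\jmath\bigl(\pi(f)(\vec y\,)\bigr)=\pi(\tilde\jmath(f))(j^+(\vec y\,)),
\]
where $j^+$ is computed in $W$.
Given $\varphi$ and $f_1,\dots,f_r$, let $A=\{\vec a:N\vDash\varphi(f_1(\vec a\,),\dots,f_r(\vec a\,))\}$ and $A'=\tilde\jmath(A)$.
Then $A'$ is defined in the same way from $\tilde\jmath(f_1),\dots,\tilde\jmath(f_r)$.
Since $\tilde\jmath$ acts as $j^+$ on $V_{\lambda+1}$,
\[
N\vDash\forall\vec a\,(\vec a\in A\leftrightarrow j^+(\vec a\,)\in A').
\]
This is a statement about the three elements $A$, $A'$ and $j$ of $N$, and $\pi(j)=j$.
Applying $\pi$, we get $\vec y\in\pi(A)\leftrightarrow j^+(\vec y\,)\in\pi(A')$ for all $\vec y$ from $W_{\lambda+1}$.
In other words, $\varphi$ holds in $M$ of the objects $\pi(f_i)(\vec y\,)$ iff it holds of the objects $\pi(\tilde\jmath(f_i))(j^+(\vec y\,))$.
So $\hat\jmath$ is well defined and elementary.
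Taking $f=\id$ shows that $\hat\jmath$ extends $j$, and constant functions give $\hat\jmath\circ\pi=\pi\circ\tilde\jmath$.
\end{proof}

\section{The power of $\lambda$}\label{sec:power}

We now need a tree-like forcing that raises $2^\lambda$.
Our hypotheses only make the $\kappa_n$ strong up to $\lambda$, so we use extenders that belong to $V_\lambda$.
Gitik's short extenders forcing~\cite{Gitik} does exactly this; see also~\cite{GU,Merimovich}.
It first collapses $\lambda^{++}$ and then passes to a submodel, which is why Theorem~\ref{th:pres} allows intermediate models.
We give a complete account of a version built from the $j_n$, so that Definition~\ref{def:treelike} can be checked directly.
The combinatorial arguments are Gitik's.

\begin{teo}\label{th:power}
Suppose $\Izero(\lambda)$ and $2^\lambda=\lambda^+$.
Then there is a generic extension, with the same cardinals and the same $V_\lambda$, in which $\Izero(\lambda)$ holds and $2^\lambda=\lambda^{++}$.
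The same is true with $\Ione$ in place of $\Izero$.
\end{teo}

\begin{proof}
Let $\theta=\lambda^{++}$.
Fix $n$ for the moment, and let $u,v$ range over the subsets of $\kappa_{n+1}$ of size less than $\kappa_n$.
If $u$ has order type $\xi$ and increasing enumeration $\bar u$, let
\[
U_n(u)=\{X\subseteq{}^\xi\kappa_n:\bar u\in j_n(X)\}.
\]
This is a $\kappa_n$-complete ultrafilter that concentrates on strictly increasing functions.
If $a$ is an order isomorphism from a set of ordinals $d$ onto $u$, we identify ${}^d\kappa_n$ with ${}^\xi\kappa_n$ and write $U_n(a)$ for $U_n(u)$.
If $a\subseteq a'$, then restriction to $d$ projects $U_n(a')$ onto $U_n(a)$.

By recursion on $k<\omega$ we define equivalence relations $\equiv_{n,k}$ and the \emph{$(n,k)$-good} ordinals.
\begin{itemize}
\item $u\equiv_{n,0}v$ iff $u$ and $v$ have the same order type and $U_n(u)=U_n(v)$.
\item $\beta<\kappa_{n+1}$ is $(n,k)$-good iff $\cof(\beta)\geq\kappa_n$ and for every $u$ there is a $v\subseteq\beta$ such that $v\equiv_{n,k}u$ and $u\cap\beta$ is an initial segment of $v$.
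\item $u\equiv_{n,k+1}v$ iff $u\equiv_{n,k}v$ and the following hold, also with $u$ and $v$ interchanged. The order isomorphism from $u$ to $v$ sends $(n,k)$-good ordinals to $(n,k)$-good ordinals. For every $u'\supseteq u$ there is a $v'\equiv_{n,k}u'$ such that the order isomorphism from $u'$ to $v'$ maps $u$ onto $v$.
\end{itemize}
As $\kappa_{n+1}$ is inaccessible, an induction shows that each $\equiv_{n,k}$ has fewer than $\kappa_{n+1}$ classes.
For each $u$ and each class that contains an end-extension of $u$, choose one such end-extension.
Club many $\beta<\kappa_{n+1}$ contain all the choices made for their bounded subsets, and those of cofinality at least $\kappa_n$ are $(n,k)$-good.
Hence unboundedly many $\beta<\kappa_{n+1}$ are $(n,k)$-good for all $k$.

A condition $p\in\PP$ consists of a number $\ell=\ell^p$, functions $f_n$ for $n<\omega$, and pairs $(a_n,A_n)$ for $n\geq\ell$, such that:
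\begin{enumerate}
\item $f_n$ is a partial function from $\theta$ to $\kappa_n$ of size at most $\lambda$;
\item $a_n\colon d_n\to\kappa_{n+1}$ is strictly increasing, where $d_n\subseteq\theta\setminus\dom f_n$ and $|d_n|<\kappa_n$;
\item $A_n\in U_n(a_n)$ is a set of strictly increasing functions from $d_n$ to $\kappa_n$;
\item $d_n\subseteq d_{n+1}$, and for all $\alpha\in\bigcup_nd_n$ and $k<\omega$, the ordinal $a_n(\alpha)$ is $(n,k)$-good for all but finitely many $n$.
\end{enumerate}
The \emph{support} of $p$ is the union of all the sets $\dom f_n$ and $d_n$.
We let $q\leq p$ iff:
\begin{itemize}
\item $\ell^q\geq\ell^p$, and $f_n^q\supseteq f_n^p$ for all $n$;
\item $f^q_n\rest d^p_n\in A^p_n$ for $\ell^p\leq n<\ell^q$;
\item $a^q_n\supseteq a^p_n$ and $\{\nu\rest d^p_n:\nu\in A^q_n\}\subseteq A^p_n$ for $n\geq\ell^q$.
\end{itemize}
If also $\ell^q=\ell^p$, we write $q\leq^*p$.
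For $m\geq\ell^p$ let $T^p_m=\prod_{\ell^p\leq n<m}A^p_n$, a set of size less than $\kappa_m$.
For $s\in T^p_m$, the condition $p\conc s$ has length $m$.
It is obtained by adding $s(n)$ to $f_n$ and dropping $(a_n,A_n)$, for $\ell^p\leq n<m$.
Every $q\leq p$ of length $m$ satisfies $q\leq^*p\conc s$ for some $s\in T^p_m$.

We use two observations repeatedly.
First, a $\leq^*$-decreasing sequence of fewer than $\kappa_\ell$ conditions of length $\ell$ has a lower bound: take the unions of the $f_n$ and of the $a_n$, and intersect the preimages of the $A_n$.
Second, any $2$-colouring of $T^p_m$ becomes constant after shrinking the $A_n$.
To see this, shrink from level $m-1$ downwards, using that $U_n(a_n)$ is $\kappa_n$-complete and $|T^p_n|<\kappa_n$.

\begin{claim}\label{cl:prikry}
For every $p$ and every dense open $D$ there are $q\leq^*p$ and $m\geq\ell^p$ such that $q\conc s\in D$ for all $s\in T^q_m$.
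Every $q'\leq^*q$ has the same property.
\end{claim}

\begin{proof}
Let $\ell=\ell^p$.
Call $p'\leq^*p$ \emph{$m$-reduced} if, for all $s\in T^{p'}_m$, we have $p'\conc s\in D$ whenever some $r\leq^*p'\conc s$ is in $D$.
If $p''\leq^*p'$, then each $p''\conc s$ is $\leq^*$ some $p'\conc s'$.
So being $m$-reduced passes to $\leq^*$-extensions, and so does the property in the claim.

Any condition of length $\ell\leq m$ has an $m$-reduced $\leq^*$-extension.
To build it, treat the sequences $s\in T_m$ one at a time, never changing $(a_n,A_n)$ for $n<m$.
Let $p'$ be the current condition, and suppose some $r\leq^*p'\conc s$ is in $D$.
The next condition copies $r$ at the levels $n<\ell$ and $n\geq m$, and has $f_n=f^r_n\setminus s(n)$ for $\ell\leq n<m$.
Adding $s$ to it gives back $r$.
At limit stages take lower bounds as above.
This is possible because there are fewer than $\kappa_m$ stages, and $(a_n,A_n)$ changes only for $n\geq m$.

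Doing this for $m=\ell,\ell+1,\dots$ we get a $p^*\leq^*p$ that is $m$-reduced for all $m$.
Shrink its sets $A_n$ to obtain a $q$ such that, for each $m$, the truth value of $p^*\conc s\in D$ is constant for $s\in T^q_m$.
Take $r\leq q$ in $D$, and let $m=\ell^r$.
Then $r\leq^*p^*\conc s$ for some $s\in T^q_m$.
So $p^*\conc s\in D$ for this $s$, and hence for all $s\in T^q_m$.
Since $q\conc s\leq p^*\conc s$, we are done.
\end{proof}

Let $G$ be generic.
Put $F_n=\bigcup_{p\in G}f^p_n$, which by density is a total function from $\theta$ to $\kappa_n$.
Let $F=\langle F_n:n<\omega\rangle$ and $W=V[F]$.

\begin{claim}\label{cl:treelike}
$\PP$ is tree-like at $\lambda$ and preserves $\lambda^+$.
In $W$ there is a surjection from $\theta$ onto $\mathscr{P}(\lambda)$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:prikry} and one more shrinking, every statement of the forcing language is decided by a $\leq^*$-extension of any given condition.
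Let $\dot y$ name a subset of $V_\lambda$.
Below a condition of length greater than $i$, we can decide one after the other all the statements $u\in\dot y$ with $u\in V_{\kappa_i}$.
So the conditions that decide $\dot y\cap V_{\kappa_i}$ form a dense open set.

Given $p$, apply Claim~\ref{cl:prikry} $\omega$ times.
We get $q\leq^*p$ and numbers $m_i$ such that $q\conc s$ decides $\dot y\cap V_{\kappa_i}$ for all $s\in T^q_{m_i}$.
Under our identification of ${}^{d_n}\kappa_n$ with an element of $V_\lambda$, and after shifting indices by $\ell^q$, the set $T=\bigcup_mT^q_m$ is a measured tree with the ultrafilters $U_n(a_n^q)$.
The decided values define a uniformly continuous $g\colon[T]\to V_{\lambda+1}$.

Let $S\subseteq T$ be large, and let $A'_n$ be the intersection of the sets $\suc_S(s)$ for $s\in S\cap T^q_n$.
Then $A'_n\in U_n(a^q_n)$.
Replacing $A^q_n$ by $A'_n$ gives a condition which forces that $x=\langle F_n\rest d^q_n:n\geq\ell^q\rangle$ is a branch of $S$ and that $\dot y=g(x)$.
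So $\PP$ is tree-like.

The same argument shows that every subset of $\lambda$ in $V[G]$ is computed from $F$ and a pair $(g,\langle d_n:n\geq\ell\rangle)\in V$.
There are $\theta^\lambda=\theta$ such pairs in $V$, and this gives the surjection.

If $\lambda^+$ were collapsed, some $p$ would force that $\dot h\colon\mu\to(\lambda^+)^V$ is cofinal, where $\mu<\lambda$.
We may assume $\mu<\kappa_{\ell^p}$.
Applying Claim~\ref{cl:prikry} $\mu$ times, we get $q\leq^*p$ such that each value of $\dot h$ is decided by all the conditions $q\conc s$ of some length.
There are at most $\lambda$ such conditions, so $q$ forces $\dot h$ to be bounded, a contradiction.
\end{proof}

It remains to see that $W$ preserves the cardinals from $\theta$ on, and that it contains $\theta$ distinct $\omega$-sequences.
Write $p\sim q$ if $p$ and $q$ have the same $\ell$, $f_n$, $d_n$ and $A_n$, and for every $k$ we have $\ran a^p_n\equiv_{n,k}\ran a^q_n$ for all but finitely many $n$.

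\begin{claim}\label{cl:equiv}
If $p\sim q$, then $p$ and $q$ force the same statements of the form $L[X,F]\vDash\varphi(X,F,\vec\xi\,)$, where $X\in V$ is a set of ordinals and $\vec\xi$ are ordinals.
\end{claim}

\begin{proof}
We first show that for every $p'\leq p$ there are $p''\leq p'$ and $q''\leq q$ with $p''\sim q''$.
Choose $m\geq\ell^{p'}$ and numbers $k_n$ tending to infinity such that $\ran a^p_n\equiv_{n,k_n+1}\ran a^q_n$ for all $n\geq m$.
Let $p''\leq p'$ have length $m$.
For $n\geq m$ there is a strictly increasing $b_n\supseteq a^q_n$ with domain $d^{p''}_n$ such that $\ran b_n\equiv_{n,k_n}\ran a^{p''}_n$.
Let $q''$ be $p''$ with $b_n$ in place of $a_n^{p''}$.
The ultrafilters are unchanged, and $(n,k)$-goodness is transferred as soon as $k_n>k$.
So $q''$ is a condition, and it is as required.

Now let $\mathbb{Q}$ be the set of pairs of equivalent conditions, ordered coordinatewise.
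By the previous paragraph and symmetry, each coordinate of a $\mathbb{Q}$-generic filter generates a $\PP$-generic filter.
These two filters give the same $F$.
So two equivalent conditions never decide a statement of the given form in opposite ways.
If $q$ forced such a statement and some $p'\leq p$ forced its negation, then $p''$ and $q''$ would contradict this.
\end{proof}

\begin{claim}\label{cl:cc}
Among any $\theta$ conditions there are distinct $p$ and $q$ such that some $p^*\sim p'$ is compatible with $q$, for some $p'\leq p$.
\end{claim}

\begin{proof}
Since $2^\lambda=\lambda^+$, the $\Delta$-system lemma applies to the supports.
Also, up to order isomorphism of the supports there are only $\lambda^+$ conditions.
So we find distinct $p$ and $q$ with supports $r\cup s$ and $r\cup t$, where $r<s<t$, such that the order isomorphism between the supports carries $p$ to $q$.
In particular $a^p_n$ and $a^q_n$ have the same range $u_n$, and $p$ and $q$ coincide on $r$.
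If $t$ is disjoint from $\bigcup_nd^q_n$, then $a^p_n=a^q_n$ for all $n$, and $p$ and $q$ are compatible.

Otherwise let $\alpha$ be the least element of $t\cap\bigcup_nd^q_n$.
By clause (4) there are $m\geq\ell^q$ and numbers $k_n$ tending to infinity such that, for $n\geq m$, we have $\alpha\in d^q_n$ and $\beta_n=a^q_n(\alpha)$ is $(n,k_n)$-good.
Extend $p$ to $p'$ by an element of $T^p_m$, and extend $q$ to $q'$ by its isomorphic copy.

For $n\geq m$, the set $u_n\cap\beta_n$ is the image of $r\cap d^q_n$ under $a^q_n$.
Choose $v_n\subseteq\beta_n$ with $v_n\equiv_{n,k_n}u_n$ that has $u_n\cap\beta_n$ as an initial segment.
Let $a^*_n$ be the order isomorphism from $d^p_n$ onto $v_n$.
Let $p^*$ be $p'$ with $a^*_n$ in place of $a^p_n$.
As in Claim~\ref{cl:equiv}, $p^*$ is a condition and $p^*\sim p'$.

The function $a^*_n$ coincides with $a^q_n$ on $r$ and has its values below $\beta_n$.
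Hence $a^*_n\cup a^q_n$ is a strictly increasing function.
A common extension of $p^*$ and $q'$ is given by the functions $f^{p'}_n\cup f^{q'}_n$ and $a^*_n\cup a^q_n$, together with the sets of increasing $\nu$ such that $\nu\rest d^p_n\in A^p_n$ and $\nu\rest d^q_n\in A^q_n$.
\end{proof}

Let $h\in W$ be a function from an ordinal to the ordinals.
There are a set of ordinals $X\in V$ and an ordinal $\xi$ such that $h$ is the $\xi$-th element of $L[X,F]$ in its canonical well-order.
Let $\dot h$ be the name given by this description.
For each $\eta$, at most $\lambda^+$ ordinals can be forced to be $\dot h(\eta)$.
Otherwise Claim~\ref{cl:cc} would apply to $\theta$ conditions that force distinct values.
By Claim~\ref{cl:equiv}, $p^*$ would force the same value as $p$, although it is compatible with $q$.

Consequently $\theta$ is regular in $W$, and all cardinals from $\theta$ on are preserved.
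The smaller ones are preserved by Claim~\ref{cl:treelike}.

\begin{claim}
In $W$, $2^\lambda=\lambda^{++}$.
\end{claim}

\begin{proof}
Let $t_\alpha=\langle F_n(\alpha):n<\omega\rangle$, and let $I\in W$ be the set of $\alpha<\theta$ such that $t_\alpha\neq t_\gamma$ for all $\gamma<\alpha$.
By Claim~\ref{cl:treelike} and the regularity of $\theta$, it suffices to show that $I$ is unbounded in $\theta$.

Given a condition, take any $\alpha$ above its support.
Add $\alpha$ to every $d_n$, with a value $a_n(\alpha)$ above $\ran a_n$ that is $(n,k)$-good for all $k$, and replace $A_n$ by the increasing functions in its preimage.
We show that the resulting condition forces $\alpha\in I$.
Let $q$ extend it, and let $\gamma<\alpha$.
If $\gamma\in d^q_n$ for some $n$, then $q$ forces $t_\gamma(n)<t_\alpha(n)$.
Otherwise let $n=\ell^q$, and extend $q$ so that $f_n(\gamma)$ is defined.
Since $a_n(\alpha)\geq\kappa_n$, almost every $\nu\in A_n$ has $\nu(\alpha)\neq f_n(\gamma)$.
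Shrinking $A_n$ accordingly forces $t_\gamma(n)\neq t_\alpha(n)$.
\end{proof}

By Claim~\ref{cl:treelike} and Theorem~\ref{th:pres}, $W$ has the same $V_\lambda$ as $V$, and it satisfies $\Izero(\lambda)$, respectively $\Ione(\lambda)$.
\end{proof}

\begin{cor}
The following theories are equiconsistent:
\begin{enumerate}
\item $\ZFC+\exists\lambda\,\Izero(\lambda)$;
\item $\ZFC+\exists\lambda\,(\Izero(\lambda)\wedge2^\lambda>\lambda^+)$;
\item $\ZFC+\exists\lambda\,(\Izero(\lambda)\wedge2^\lambda=\lambda^{++}\wedge\GCH\text{ holds below }\lambda)$.
\end{enumerate}
The same is true with $\Ione$ in place of $\Izero$.
\end{cor}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1).
Dimonte and Friedman~\cite{DF} proved that if $\Izero(\lambda)$ holds, then it holds in a generic extension that satisfies $\GCH$, and likewise for $\Ione(\lambda)$.
Apply Theorem~\ref{th:power} to such a model.
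Since $V_\lambda$ does not change, $\GCH$ still holds below $\lambda$.
\end{proof}

\end{document}
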